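\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
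\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\dual}[1]{\widehat{#1}}
\newcommand{\ddual}[1]{\widehat{\widehat{#1}}}

\title{Pontryagin duality holds in every Grothendieck topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The usual proofs of Pontryagin duality rest on Haar measure or on structure theory, and neither is available for a general locally compact group in a topos. We show that the duality nevertheless holds for all locally compact abelian localic groups in every Grothendieck topos, with no overtness or separation hypothesis, and that it exchanges open homomorphisms with proper ones. The proof uses forcing to reduce the problem to one about convergent sequences of characters.
\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{section}{-1}
\section{Introduction}

Many classical theorems become true in every topos once spaces are replaced by locales. Such a result says more than the original, since in a topos of sheaves it is a theorem about continuous families. A well-known example is Gelfand duality \cite{BM,CS,Henry}. Its natural companion is the duality of Pontryagin and van Kampen for locally compact abelian groups. Localic groups have been studied since the 1980s \cite{Wraith,IKPR}, and the dual of a locally compact abelian one is easily defined. To our knowledge, however, it has not been shown that the dual is again locally compact, or that the group is recovered as its double dual.

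The closest results are Bishop's constructive duality theorem for metric groups \cite[Chapter 8]{BB}, in a setting with countable choice, and Goehle's theorem for second countable locally compact Hausdorff group bundles with a Haar system \cite{Goehle} (see also \cite{MRW}). In localic terms, both concern groups that are overt and Hausdorff. These conditions are automatic in the topos of sets, but elsewhere they are restrictive. A discrete group need not be Hausdorff and a compact Hausdorff group need not be overt, so even the duality between discrete and compact groups is not covered. Moreover, a bundle which is not overt has no Haar system.

We will prove that no such conditions are needed. \emph{In any Grothendieck topos, the dual of a locally compact abelian localic group is locally compact, and the canonical map to the double dual is an isomorphism} (Theorem~\ref{thm:duality}). Furthermore, \emph{a homomorphism is open if and only if its dual is proper} (Theorem~\ref{thm:open_proper}). Thus, overtness and Hausdorffness turn out to be dual to each other, and the abelian groups of the topos are dual to its compact Hausdorff abelian groups.

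Our starting point is Manuell's theorem \cite{Manuell} that Cauchy sequences are enough to complete an arbitrary uniform locale. It was motivated by the observation that pointfree results tend to survive forcing, while forcing can make any set countable. We use this observation as a method of proof. After a suitable collapse, sequences detect isomorphisms, open maps, proper maps and local compactness. Pontryagin duality then becomes a problem about a sequence of ordinary groups approaching a limiting group, which we solve with a Fourier estimate that is uniform in the group.

\section{Background}

We briefly recall the facts we need about locales in a topos. Details can be found in \cite{JT} and \cite[Part C]{Elephant}. Our metatheory is ZFC.

\subsection{Locales and bundles}

We write $\O X$ for the frame of a locale $X$ and $\Loc(\E)$ for the category of locales in a Grothendieck topos $\E$. If $Z$ is a locale in $\E$, then the category of locales in the topos of sheaves on $Z$ is equivalent to $\Loc(\E)/Z$. In particular, a locale in $\Sh(S)$ is the same thing as a \emph{bundle} $p\colon X \to S$. Its frame is the sheaf $O \mapsto \O(p^{-1}O)$. When we call a bundle locally compact, overt or Hausdorff, we are referring to this internal locale.

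A map $f$ is \emph{open} if $f^*$ has a left adjoint $f_!$ with $f_!(a \wedge f^*b) = f_!a \wedge b$. It is \emph{proper} if the right adjoint $f_*$ preserves directed joins and $f_*(a \vee f^*b) = f_*a \vee b$. Both notions are compatible with the equivalence above. Open maps, proper maps, open surjections and proper surjections are stable under pullback, and an open or proper monomorphism is an open or closed embedding respectively \cite{JT,VermeulenProper}.

A locale $X$ is \emph{overt} if $X \to 1$ is open, \emph{compact} if $X \to 1$ is proper, and \emph{Hausdorff} if its diagonal is closed. It is discrete if and only if it is overt and has an open diagonal. It is \emph{locally compact} if $\O X$ is a continuous lattice. Discrete locales, compact Hausdorff locales \cite{VermeulenHausdorff} and closed sublocales of locally compact locales are all locally compact.

\begin{theorem}[Hyland \cite{Hyland}]\label{thm:hyland}
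A locale $X$ in $\E$ is locally compact if and only if the functor $X \times (-)$ on $\Loc(\E)$ has a right adjoint $(-)^X$.
\end{theorem}

As in any category with finite limits, these exponentials are preserved by the pullback functors $\Loc(\E) \to \Loc(\E)/Z$.

\subsection{Descent}\label{sec:descent}

Pulling back along an open surjection loses no information that matters to us.

\begin{theorem}[{\cite{JT}, \cite{Plewe}, \cite[C5.1--2]{Elephant}}]\label{thm:descent}
Let $\E$ be a Grothendieck topos.
\begin{enumerate}
\item There is an open surjection $Z \to 1$ in $\Loc(\E)$ such that the topos of sheaves on $Z$ is equivalent to $\Sh(S)$ for an ordinary locale $S$.
\item Open surjections are effective descent morphisms in $\Loc(\E)$.
\item If $Z \to 1$ is an open surjection and $Z \times f$ is invertible, monic, epic, open or proper, then $f$ has the same property.
\end{enumerate}
\end{theorem}

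Local compactness descends too. Suppose $Z \to 1$ is an open surjection and $Z \times X$ is exponentiable over $Z$. For any $Y$, the presheaf $T \mapsto \mathrm{Hom}(T \times X, Y)$ is a sheaf with respect to open surjections and is representable over $Z$. The representing object carries a canonical descent datum, and by (ii) it descends to an exponential $Y^X$.

\subsection{Countably presented locales}

A locale is \emph{countably presented} if its frame has a presentation with countably many generators and relations. Such locales are closed under finite limits and open sublocales. Examples are the circle $\T$ and the one-point compactification $\N_\infty$ of $\N$.

\begin{theorem}[\cite{FG,Heckmann}]
Countably presented locales are spatial.
\end{theorem}

We may therefore treat them as second countable $T_0$ spaces. Locale maps between them are just continuous maps and their finite limits are computed as for spaces.

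\subsection{Dual groups}

We write abelian localic groups additively, except for $\T$ and groups of characters.

\begin{definition}
Let $G$ be a locally compact abelian group in $\Loc(\E)$. Its \emph{dual} $\dual{G}$ is the equaliser of the maps $\T^G \rightrightarrows \T^{G \times G}$ that send $\chi$ to $(x,y) \mapsto \chi(x+y)$ and to $(x,y) \mapsto \chi(x)\chi(y)$.
\end{definition}

Thus, maps $T \to \dual{G}$ correspond to maps $T \times G \to \T$ which are homomorphisms in the second variable. The dual is an abelian group and a homomorphism $f\colon G \to K$ induces $\dual{f}\colon \dual{K} \to \dual{G}$. If $\dual{G}$ is locally compact, then the evaluation map $\dual{G} \times G \to \T$ transposes to a natural homomorphism $\eta\colon G \to \ddual{G}$.

For ordinary locally compact Hausdorff abelian groups we use the classical theory as found in \cite[Chapters 1 and 2]{Rudin}. Namely, $\eta$ is an isomorphism; a closed subgroup $H$ equals its double annihilator $H^{\perp\perp}$; continuous characters of $H$ extend to the whole group; and the Plancherel and inversion theorems hold.

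For a subset $W$ of such a group we write
\[W^\circ = \{\chi \mid |\chi(w) - 1| \le 1 \text{ for all } w \in W\}\]
for its \emph{polar}, a set of continuous characters. Note that the arc $|z - 1| \le 1$ contains no nontrivial subgroup of $\T$.

\section{Testing with sequences}

We first arrange for everything in sight to be countably presented. The idea of making a set countable by pulling back along an open surjection goes back to Joyal and Tierney \cite{JT}. The resulting analogy with descriptive set theory is developed in \cite{Chen}.

Let $\B$ be a complete Boolean algebra and let $B$ be the locale with frame $\B$. The sets of the Boolean-valued model $V^\B$ form a category equivalent to $\Sh(B)$ (see the appendix of \cite{Bell}). So locales in $V^\B$ are locales over $B$, and we may reason about them in ZFC.

\begin{lemma}\label{lem:collapse}
Let $X_1, \dots, X_r$ be locales in $\E$. There is an open surjection $Z \to 1$ in $\Loc(\E)$, a complete Boolean algebra $\B$ and a locale $S$ in $V^\B$, such that $\Loc(\E)/Z$ is equivalent to the category of bundles over $S$ in $V^\B$, and such that $S$ and each $Z \times X_i$ are countably presented in $V^\B$.
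\end{lemma}
\begin{proof}
By Theorem~\ref{thm:descent} there is an open surjection $Z_0 \to 1$ with $\Loc(\E)/Z_0 \simeq \Loc/S_0$ for an ordinary locale $S_0$. Let $Y_i \to S_0$ correspond to $Z_0 \times X_i$. Choose an infinite cardinal $\kappa$ such that $S_0$ and the $Y_i$ have presentations of size at most $\kappa$, and let $\B$ be the algebra collapsing $\kappa$ to $\omega$. Since $B$ is nontrivial, $B \to 1$ is an open surjection. Let $Z \to Z_0$ correspond to $B \times S_0 \to S_0$ and let $S$ be $B \times S_0$, viewed as a locale in $V^\B$. For any locale $Y$, the locale $B \times Y$ in $V^\B$ has the same presentation as $Y$. In our case these presentations are countable in $V^\B$.
\end{proof}

We call this \emph{passing to a collapse}. It preserves finite limits, exponentials and $\T$, and hence dual groups. By Section~\ref{sec:descent} it preserves and reflects local compactness, isomorphisms, open maps and proper maps. To establish one of these properties, it is therefore enough to give a proof in ZFC for bundles, under the assumption that the finitely many locales involved are countably presented. In that case each property can be tested with sequences.

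\begin{proposition}\label{prop:tests}
Let $f\colon X \to Y$ be a map of countably presented locales.
\begin{enumerate}
\item It is an isomorphism if and only if it is bijective on points and, whenever $f(x_n) \to f(x)$, some subsequence of $(x_n)$ converges to $x$.
\item It is open if and only if, whenever $y_n \to f(x)$, along some subsequence there are $x_n \to x$ with $f(x_n) = y_n$. It is then an open map of spaces.
\item It is proper if and only if, whenever $f(x_n) \to y$, some subsequence of $(x_n)$ converges to a point of $f^{-1}(y)$. It is then a closed map of spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Applied to every subsequence, the condition says that $f^{-1}$ is sequentially continuous. This suffices by first countability.

(ii) By first countability, the condition says that $f$ is an open map of spaces, in which case direct image provides $f_!$. Conversely, let $f$ be an open map of locales, let $U$ be open and take $y \in f_!U$. Pulling back the open surjection $U \to f_!U$ along $y$ shows that the fibre of $U$ over $y$ is nontrivial. Being countably presented, it has a point. So $f(U) = f_!U$ is open.

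(iii) The condition implies that $f$ is a closed map with sequentially compact fibres, and these are compact by second countability. Then $f_*U = \{y \mid f^{-1}(y) \subseteq U\}$, which preserves directed unions and satisfies the required identity. Conversely, suppose $f$ is proper and $f(x_n) \to y$. This defines a map $\N_\infty \to Y$, and the pullback $\N_\infty \times_Y X$ is compact. So the sequence $(n,x_n)$ has a cluster point, which must be of the form $(\infty,x)$ with $f(x) = y$.
\end{proof}

For local compactness we need a fibrewise version of relative compactness. Compare Niefield's description of the exponentiable maps of spaces \cite{Niefield}. We write $A_s$ for the fibre over $s$ of a subset $A$ of a bundle.

\begin{definition}
Let $p\colon X \to S$ be a map of countably presented locales and let $U, V \subseteq X$ and $O \subseteq S$ be open. We write $V \Subset_O U$ if, whenever $x_n \in V$ and $p(x_n) \to s \in O$, some subsequence of $(x_n)$ converges to a point of $U_s$.
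\end{definition}

\begin{proposition}\label{prop:lc_test}
Such a bundle is locally compact if and only if for each open $U$ and each $x \in U$ there are opens $V \ni x$ and $O \ni p(x)$ with $V \Subset_O U$.
\end{proposition}
\begin{proof}
Suppose the bundle is locally compact and let $E \to S$ be the exponential of the Sierpi\'nski bundle by $X$. Opens of $T \times_S X$ correspond to maps $T \to E$ over $S$, by pulling back a universal open of $E \times_S X$. Write the universal open as a join of rectangles $D_i \times_S V_i$, and let $u\colon S \to E$ correspond to $U$. Then $U$ is the union of the sets $V_i \cap p^{-1}O_i$, where $O_i = u^*D_i$. So it suffices to show that $V_i \Subset_{O_i} U$.

Suppose $x_n \in V_i$ and $p(x_n) \to s \in O_i$, but no subsequence converges to a point of $U_s$. The sequence $p(x_n)$ and its limit $s$ give a map $\N_\infty \to S$. Let $U'$ be the open subset of $\N_\infty \times_S X$ obtained by removing the closure of $\{(n,x_n) \mid n \in \N\}$ from $\N_\infty \times_S U$. By assumption its fibre over $\infty$ is still $U_s$. Hence the corresponding map $u'\colon \N_\infty \to E$ has $u'(\infty) = u(s) \in D_i$. For large $n$ we then have $u'(n) \in D_i$ and so $(n,x_n) \in U'$, a contradiction.

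For the converse, it is enough to show that $V \Subset_O U$ implies that $V$ is way below $U$ over $O$ in the internal frame. Let $\mathcal{I}$ be an internal ideal over an open $O' \subseteq O$ whose join contains $U \cap p^{-1}O'$, and take $s \in O'$. By second countability, $U_s$ is covered by a sequence of opens $A_1, A_2, \dots$, each of which is a section of $\mathcal{I}$ over some neighbourhood of $s$. Let $(N_n)$ be a decreasing neighbourhood base at $s$. If for every $n$ there were a point
\[x_n \in (V \cap p^{-1}N_n) \setminus (A_1 \cup \dots \cup A_n),\]
then no subsequence of $(x_n)$ could converge to a point of $U_s$. So for some $n$ there is no such point, and $V$ belongs to $\mathcal{I}$ over a neighbourhood of $s$. Since $s$ was arbitrary, $V$ belongs to $\mathcal{I}$ over $O'$.
\end{proof}

\section{Limits of characters}\label{sec:limits}

Throughout this section $p\colon G \to S$ is a locally compact abelian group bundle such that $S$, $G$ and $\dual{G}$ are countably presented. Sums of subsets of $G$ are taken fibrewise, and $kV$ denotes the $k$-fold sum $V + \dots + V$.

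Each fibre $G_t$ is a second countable $T_0$ group and is thus metrisable. If $V \Subset_O U$ and $t \in O$, then considering sequences within $G_t$ shows that $V_t$ has compact closure there. So $G_t$ is a locally compact group in the usual sense. By the universal property, the points of $\dual{G}_t$ are the continuous characters of $G_t$, and evaluation $\dual{G} \times_S G \to \T$ is continuous.

Now fix a sequence $(s_n)$ in $S$ together with a limit $s$. We use the subscripts $n$ and $\infty$ for fibres over $s_n$ and $s$, and we pass to subsequences without changing notation. A sequence $x_n \in G_n$ may have many limits in $G_\infty$ or none, but convergence respects the group operations.

Characters $\chi_n \in \dual{G}_n$ converge to $\chi \in \dual{G}_\infty$ precisely when together they define a map $\N_\infty \to \dual{G}$, that is, a continuous function on $\N_\infty \times_S G$. Testing continuity on sequences, we find that $\chi_n \to \chi$ if and only if
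\begin{equation}\label{eq:convergence}
\chi_n(x_n) \to \chi(x) \quad \text{whenever $x_n \in G_n$ converge along a subsequence to $x \in G_\infty$.}
\end{equation}
When $(s_n)$ is constant this is uniform convergence on compact sets, and so the fibres of $\dual{G}$ have their usual topology.

These facts and the condition of Proposition~\ref{prop:lc_test} are all that we use in this section. They also hold for the second countable bundles $G \times \T$ and $\dual{G} \times \Z$, where $(\chi,m)$ is the character $(x,z) \mapsto \chi(x)z^m$.

We will also need Kuratowski limits. Given nonempty subsets $A_n$ of the fibres of a second countable bundle, $\liminf A_n$ is the set of points over $s$ which are limits of sequences $a_n \in A_n$, while $\limsup A_n$ is the set of those which are limits of subsequences. We write $A_n \to A$ if both equal $A$. This can always be arranged by passing to a subsequence on which each basic open meets either almost all or only finitely many of the $A_n$. The limit $A$ is closed in the fibre and is unchanged on further subsequences. It is a subgroup if the $A_n$ are.

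Our first lemma is a form of the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:ascoli}
Let $\chi_n \in \dual{G}_n$.
\begin{enumerate}
\item If $G_n \to L$ and $\chi_n \to \chi \in \dual{G}_\infty$, then $(\chi_n)$ converges to every element of $\chi L^\perp$. In particular, the trivial characters converge to every element of $L^\perp$.
\item If $W$ is an open neighbourhood of $0_s$ in $G$ and $\chi_n \in W_n^\circ$ for all large $n$, then some subsequence of $(\chi_n)$ converges to a point of $\dual{G}_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only points $x \in L$ occur in \eqref{eq:convergence}.

(ii) Pass to a subsequence on which the graphs of the $\chi_n$ converge to a closed subgroup $R$ of $G_\infty \times \T$. If $(0,z) \in R$, then $\chi_n(x_n) \to z$ for some $x_n \to 0_s$. These $x_n$ eventually lie in $W$ and so $|z - 1| \le 1$. Since such $z$ form a subgroup, they all equal $1$. Thus, $R$ is the graph of a homomorphism from a subgroup of $G_\infty$ to $\T$. As $\T$ is compact and $R$ is closed, this subgroup is closed and the homomorphism is continuous. Extend it to $\chi \in \dual{G}_\infty$. If $x_n \to x$ along a subsequence, then every cluster point $z$ of $\chi_n(x_n)$ has $(x,z) \in R$ and so equals $\chi(x)$. This proves \eqref{eq:convergence}.
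\end{proof}

To apply this we need a supply of characters in the polar of a single neighbourhood $W$. Classical duality gives a suitable neighbourhood in each fibre separately, but these could shrink as $n$ grows. We obtain the necessary uniformity from Bogolyubov's argument in additive combinatorics (see \cite[Chapter 4]{TaoVu}).

\begin{lemma}\label{lem:bogolyubov}
Let $\Gamma$ be a locally compact Hausdorff abelian group and let $V$ be a symmetric open neighbourhood of $0$ with compact closure. Suppose $4V$ is covered by $N$ translates of $V$, and let $k \ge 1$ satisfy $4\sqrt{N}(N^{1/k} - 1) \le 1$. Let $W$ be a symmetric set with $0 \in W$ and $kW \subseteq V$. Then for each $y \notin 8V$ there is a $\chi \in W^\circ$ with $|\chi(y) - 1| > 1$.
\end{lemma}
\begin{proof}
Let $\mu$ be a Haar measure and put $\epsilon = N^{1/k} - 1$. The symmetric open sets $V + jW$ for $0 \le j \le k$ increase from $V$ to a subset of $2V$, and $\mu(2V) \le N\mu(V)$. So one of them, say $A$, satisfies $\mu(A + W) \le (1 + \epsilon)\mu(A)$. Normalise $\mu$ so that $\mu(A) = 1$. Since $V \subseteq A \subseteq 2V$, we have $\mu(2A) \le \mu(4V) \le N$.

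Let $\phi$ be the Fourier transform of the indicator function $1_A$. It is real, $|\phi| \le 1$, and $\int \phi^2 = 1$ for the dual measure. Put $\Lambda = \{\chi \mid \phi(\chi)^2 \ge 1/(4N)\}$. For $w \in W$ we have $\|1_{A+w} - 1_A\|_1 \le 2\epsilon$ and hence $|\chi(w) - 1|\,|\phi(\chi)| \le 2\epsilon$. For $\chi \in \Lambda$ this gives $|\ch\chi(w) - 1| \le 4\sqrt{N}\epsilon \le 1$. Thus, $\Lambda \subseteq W^\circ$.

The continuous function $g = 1_A * 1_A * 1_A * 1_A$ vanishes outside $4A \subseteq 8V$, and by inversion $g(y) = \int \phi(\chi)^4 \chi(y)\,d\chi$. The Cauchy--Schwarz inequality gives
\[g(0) = \|1_A * 1_A\|_2^2 \ge \frac{\|1_A * 1_A\|_1^2}{\mu(2A)} \ge \frac{1}{N}.\]
So the integral of $\phi^4$ over the complement of $\Lambda$ is at most $\frac{1}{4N}\int\phi^2 \le \frac{1}{4}g(0)$. If $|\chi(y) - 1| \le 1$ for all $\chi \in \Lambda$, then $\operatorname{Re}\chi(y) \ge \frac12$ on $\Lambda$ and
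\[g(y) \ge \tfrac12 \cdot \tfrac34\, g(0) - \tfrac14\, g(0) > 0.\]
This forces $y \in 8V$.
\end{proof}

The number $k$ depends only on $N$, and local compactness of the bundle lets us choose $N$ independently of the fibre.

\begin{lemma}\label{lem:separation}
For each open neighbourhood $U$ of $0_s$ in $G$ there is an open neighbourhood $W$ of $0_s$ such that the following holds for all large $n$. If $H$ is a closed subgroup of $G_n$ and $y \in G_n \setminus (H + U_n)$, then there is a $\chi \in H^\perp \cap W_n^\circ$ with $|\chi(y) - 1| > 1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:lc_test}, there are opens $V', V'' \ni 0_s$ and $O \ni s$ with $V' \Subset_O V'' \Subset_O G$. By continuity of the group operations, there is a symmetric open $V \ni 0_s$ with $8V \subseteq U$ and $4V \subseteq V'$. For large $n$ we have $0 \in V_n$ and $s_n \in O$, so that $V_n$ has compact closure in $G_n$.

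We claim there is an $N$ such that $4V_n$ is covered by $N$ translates of $V_n$ for all large $n$. If not, then after passing to a subsequence we can successively choose points $x_n^1, \dots, x_n^n \in 4V_n$ with $x_n^j - x_n^i \notin V$ for $i < j$. By a diagonal argument, we may suppose that for each $i$ the sequence $(x_n^i)_n$ converges to some $x^i \in V''_\infty$. This set has compact closure in $G_\infty$ and so $x^j - x^i \in V$ for some $i < j$. But then $x_n^j - x_n^i \in V$ for large $n$, a contradiction.

Now take $k$ as in Lemma~\ref{lem:bogolyubov} and a symmetric open $W \ni 0_s$ with $kW \subseteq V$. For large $n$, that lemma applies to the images of $V_n$, $W_n$ and $y$ in $G_n/H$.
\end{proof}

We can now approximate characters of the limiting fibre by characters of nearby fibres.

\begin{proposition}\label{prop:annihilators}
Let $H_n \subseteq G_n$ be closed subgroups and suppose $\chi \in \dual{G}_\infty$ is trivial on $\limsup H_n$. Then along some subsequence there are $\chi_n \in H_n^\perp$ with $\chi_n \to \chi$.
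\end{proposition}
\begin{proof}
Pass to a subsequence so that $G_n \to L$, $H_n \to H$ and $H_n^\perp \to P$. Then $\chi \in H^\perp$ and $P$ is a closed subgroup of $\dual{G}_\infty$. We will show that $P^\perp \subseteq H$, which gives $\chi \in H^\perp \subseteq P^{\perp\perp} = P$. So we take $x \in G_\infty \setminus H$ and look for $\lambda \in P$ with $\lambda(x) \ne 1$.

If $x \notin L$, there is a $\lambda \in L^\perp$ with $\lambda(x) \ne 1$, and $\lambda \in P$ by Lemma~\ref{lem:ascoli}(i).

If $x \in L$, choose $x_n \in G_n$ with $x_n \to x$. Since $x \notin \limsup H_n$, some neighbourhood of $x$ meets only finitely many $H_n$. By continuity of subtraction at $(x,0_s)$, there is an open $U \ni 0_s$ such that $x_n - U_n$ lies in this neighbourhood for large $n$. Hence $x_n \notin H_n + U_n$ for large $n$. Lemma~\ref{lem:separation} gives $\lambda_n \in H_n^\perp \cap W_n^\circ$ with $|\lambda_n(x_n) - 1| > 1$. By Lemma~\ref{lem:ascoli}(ii), a subsequence converges to some $\lambda \in \dual{G}_\infty$. Then $\lambda \in P$ and $|\lambda(x) - 1| \ge 1$.
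\end{proof}

\begin{remark}
For a constant bundle, this is one half of Cornulier's theorem that taking annihilators is a homeomorphism of Chabauty spaces \cite{Cornulier}. For $H_n = 0$ it is close to the nonstandard form of duality conjectured by Gordon and proved by Zlato\v{s} \cite{Zlatos}, who also uses methods from additive combinatorics. The strategy of showing that the approximable characters form a closed subgroup which separates points is borrowed from that setting.
\end{remark}

Applying the proposition to graphs gives an extension theorem for sequences of characters.

\begin{proposition}\label{prop:extension}
Let $\psi_n$ be a continuous character of a closed subgroup $H_n \subseteq G_n$ and let $\chi \in \dual{G}_\infty$. Suppose that $\psi_n(x_n) \to \chi(x)$ whenever $x_n \in H_n$ converge along a subsequence to $x \in G_\infty$. Then along some subsequence there are extensions $\chi_n \in \dual{G}_n$ of $\psi_n$ with $\chi_n \to \chi$.
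\end{proposition}
\begin{proof}
Consider the closed subgroups $H'_n = \{(x,\psi_n(x)^{-1}) \mid x \in H_n\}$ of $G_n \times \T$. By hypothesis, the character $(\chi,1) \in \dual{G}_\infty \times \Z$ is trivial on $\limsup H'_n$. Proposition~\ref{prop:annihilators} for $G \times \T$ gives characters $(\chi_n,m_n) \to (\chi,1)$ which are trivial on $H'_n$. Eventually $m_n = 1$, and then $\chi_n$ extends $\psi_n$.
\end{proof}

\section{The duality theorem}

Before we can form the double dual, we must show that $\dual{G}$ is locally compact. Lemma~\ref{lem:ascoli} already shows that sequences of characters near a given $\chi$ have convergent subsequences. The difficulty is that their limits are only determined on a subgroup and need not be near $\chi$. We use Proposition~\ref{prop:extension} to select limits that are.

\begin{proposition}\label{prop:dual_lc}
If $G$ is a locally compact abelian group in $\Loc(\E)$, then so is $\dual{G}$.
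\end{proposition}
\begin{proof}
Passing to a collapse, we may assume that we are in the setting of Section~\ref{sec:limits}. We verify the condition of Proposition~\ref{prop:lc_test}. Let $\chi \in \dual{G}_s$ and let $\U$ be an open neighbourhood of $\chi$ in $\dual{G}$.

By continuity of evaluation at $(\chi,0_s)$, there are opens $\V \ni \chi$ and $W \ni 0_s$ such that $\V_t \subseteq W_t^\circ$ for every $t \in S$. Choose decreasing bases of open neighbourhoods $\V^k \subseteq \V$ of $\chi$ and $O^k \subseteq \{t \mid 0_t \in W\}$ of $s$. Suppose for a contradiction that $\V^k \Subset_{O^k} \U$ fails for every $k$. Then for each $k$ we have a point $t_k \in O^k$, a sequence $t_{k,n} \to t_k$ and characters $\chi_{k,n} \in \V^k$ over $t_{k,n}$, such that no subsequence of $(\chi_{k,n})_n$ converges to a point of $\U$ over $t_k$.

Fix $k$. Since $W$ is a neighbourhood of $0_{t_k}$, Lemma~\ref{lem:ascoli}(ii) lets us pass to a subsequence in $n$ so that $\chi_{k,n} \to \psi_k$ for some $\psi_k \in \dual{G}_{t_k}$. We may also assume that the fibres $G_{t_{k,n}}$ converge to a closed subgroup $H_k \subseteq G_{t_k}$. By Lemma~\ref{lem:ascoli}(i), every element of $\psi_k H_k^\perp$ is a limit of $(\chi_{k,n})_n$. Therefore,
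\begin{equation}\label{eq:miss}
\psi_k H_k^\perp \cap \U = \varnothing.
\end{equation}

We now let $k$ vary, noting that $t_k \to s$. Suppose $x_k \in H_k$ converge along a subsequence to $x \in G_s$. We claim that $\psi_k(x_k) \to \chi(x)$. Given $\epsilon > 0$, there are opens $\V' \ni \chi$ and $U' \ni x$ such that evaluation is within $\epsilon$ of $\chi(x)$ on $\V' \times_S U'$. For large $k$ we have $\V^k \subseteq \V'$ and $x_k \in U'$. For such a $k$, choose $x_{k,n} \in G_{t_{k,n}}$ converging to $x_k$. Then $|\chi_{k,n}(x_{k,n}) - \chi(x)| \le \epsilon$ for large $n$. Taking the limit in $n$ gives $|\psi_k(x_k) - \chi(x)| \le \epsilon$, as claimed.

So Proposition~\ref{prop:extension} applies to the restrictions of the $\psi_k$ to the $H_k$. Along some subsequence it gives $\chi_k \in \psi_k H_k^\perp$ with $\chi_k \to \chi$. These eventually lie in $\U$, contradicting \eqref{eq:miss}.
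\end{proof}

\begin{theorem}\label{thm:duality}
Let $\E$ be a Grothendieck topos and let $G$ be a locally compact abelian group in $\Loc(\E)$. Then $\dual{G}$ is locally compact and $\eta\colon G \to \ddual{G}$ is an isomorphism. Thus, $G \mapsto \dual{G}$ is a dual equivalence of the category of such groups with itself.
\end{theorem}
\begin{proof}
The double dual exists by Proposition~\ref{prop:dual_lc}. Passing to a collapse, we may assume that $G$, $\dual{G}$ and $\ddual{G}$ are countably presented bundles over a countably presented $S$. On each fibre $\eta$ is the classical evaluation map, and so it is bijective on points.

We apply Proposition~\ref{prop:tests}(i). Suppose $\eta(x_n) \to \eta(x)$, and put $s_n = p(x_n)$ and $s = p(x)$. Then $s_n \to s$, and by continuity of evaluation on $\ddual{G} \times_S \dual{G}$,
\begin{equation}\label{eq:weak}
\chi_n(x_n) \to \chi(x) \quad \text{whenever $\chi_n \in \dual{G}_n$ converge along a subsequence to $\chi \in \dual{G}_\infty$.}
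\end{equation}
Pass to a subsequence with $G_n \to L$. The trivial characters converge to every $\lambda \in L^\perp$, and so \eqref{eq:weak} gives $\lambda(x) = 1$. Hence $x \in L^{\perp\perp} = L$ and there are $x'_n \in G_n$ with $x'_n \to x$. Put $y_n = x_n - x'_n$. By \eqref{eq:convergence} and \eqref{eq:weak}, we have $\chi_n(y_n) \to 1$ whenever $\chi_n \in \dual{G}_n$ converge along a subsequence to a point of $\dual{G}_\infty$.

Suppose some open $U \ni 0_s$ omits infinitely many $y_n$. For all but finitely many of these $n$, Lemma~\ref{lem:separation} with $H = 0$ gives $\chi_n \in W_n^\circ$ such that $|\chi_n(y_n) - 1| > 1$. By Lemma~\ref{lem:ascoli}(ii), a subsequence of these characters converges to a point of $\dual{G}_\infty$, which is a contradiction. So $y_n \to 0_s$, and $x_n = x'_n + y_n \to x$ as required.
\end{proof}

\section{Open and proper homomorphisms}

Open maps and proper maps play parallel roles throughout locale theory. For abelian groups, the duality makes this parallel exact.

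\begin{theorem}\label{thm:open_proper}
Let $f\colon G \to K$ be a homomorphism of locally compact abelian groups in $\Loc(\E)$.
\begin{enumerate}
\item The map $f$ is open if and only if $\dual{f}$ is proper, and $f$ is proper if and only if $\dual{f}$ is open.
\item If $f$ is open or proper, then $f$ is a surjection if and only if $\dual{f}$ is an embedding.
\end{enumerate}
\end{theorem}
\begin{proof}
For open or proper maps, being a surjection or an embedding is also preserved and reflected by passing to a collapse. So we may assume that $S$, $G$, $K$, $\dual{G}$ and $\dual{K}$ are countably presented and use Proposition~\ref{prop:tests}. By Theorem~\ref{thm:duality}, in (i) it is enough to prove the two forward implications.

Suppose $f$ is open. Take $\chi_n \in \dual{K}_n$ with $\chi_n \circ f \to \psi \in \dual{G}_\infty$. By continuity of evaluation at $(\psi,0_s)$, there is an open $U \ni 0_s$ in $G$ with $\chi_n \circ f \in U_n^\circ$ for large $n$. Then $\chi_n$ lies in the polar of the fibre of the open set $f(U)$. By Lemma~\ref{lem:ascoli}(ii) we may assume that $\chi_n \to \chi \in \dual{K}_\infty$, and we may also assume that $K_n \to L$. It remains to adjust $\chi$ so that it maps to $\psi$.

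Let $x \in G_\infty$ with $f(x) \in L$, and choose $y_n \in K_n$ with $y_n \to f(x)$. Since $f$ is open, along a subsequence there are $x_n \to x$ with $f(x_n) = y_n$. Thus,
\[\chi(f(x)) = \lim \chi_n(f(x_n)) = \psi(x).\]
It follows that $l + f(x) \mapsto \chi(l)\psi(x)$ is a well-defined homomorphism on $L + f(G_\infty)$. As $\T$ is divisible, it extends to a homomorphism $\chi'\colon K_\infty \to \T$. This is continuous, because $\chi' \circ f = \psi$ and $f\colon G_\infty \to K_\infty$ is open. Since $\chi' \in \chi L^\perp$, Lemma~\ref{lem:ascoli}(i) gives $\chi_n \to \chi'$. Hence $\dual{f}$ is proper.

Now suppose $f$ is proper. Take $\chi \in \dual{K}_\infty$ and $\psi_n \in \dual{G}_n$ with $\psi_n \to \chi \circ f$. We claim that if $x_n \in G_n$ and $f(x_n) \to y \in K_\infty$ along a subsequence, then $\psi_n(x_n) \to \chi(y)$. Indeed, every further subsequence has a subsequence on which $x_n \to x$ for some $x \in f^{-1}(y)$, and there $\psi_n(x_n) \to \chi(f(x)) = \chi(y)$.

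In particular, $\psi_n$ is trivial on the kernel of $f\colon G_n \to K_n$ for large $n$, since otherwise we could choose $x_n$ in infinitely many of these kernels with $|\psi_n(x_n) - 1| > 1$. The map $f\colon G_n \to K_n$ is closed, and so $\psi_n$ induces a continuous character of the closed subgroup $f(G_n)$. By the claim, Proposition~\ref{prop:extension} applies to these characters. Along a subsequence it gives $\chi_n \to \chi$ with $\chi_n \circ f = \psi_n$. Hence $\dual{f}$ is open.

For (ii), note that $f$ and $\dual{f}$ are open or closed maps of spaces. So $f$ is a surjection of locales if and only if it is surjective on points, and $\dual{f}$ is an embedding if and only if it is injective on points. These conditions are equivalent, since each $f(G_t)$ is a closed subgroup of $K_t$ whose annihilator is the kernel of $\dual{f}$ over $t$.
\end{proof}

\begin{corollary}\label{cor:dictionary}
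Let $G$ be a locally compact abelian group in $\Loc(\E)$.
\begin{enumerate}
\item $G$ is overt if and only if $\dual{G}$ is Hausdorff.
\item $G$ is compact if and only if $\dual{G}$ has an open diagonal.
\item $G$ is discrete if and only if $\dual{G}$ is compact Hausdorff.
\end{enumerate}
\end{corollary}
\begin{proof}
The dual of $G \to 0$ is the inclusion of the identity into $\dual{G}$. This inclusion and the diagonal of $\dual{G}$ are pullbacks of each other, and so (i) and (ii) follow from Theorem~\ref{thm:open_proper}. For (iii), combine (i) for $G$ with (ii) for $\dual{G}$.
\end{proof}

\section{Discussion}

\subsection{Relation to the spatial theory}

Over a well-behaved base, our results can be stated without mentioning locales.

\begin{corollary}\label{cor:spatial}
Let $S$ be a locally compact Hausdorff space. Taking fibrewise duals gives a self-duality of the category of abelian group bundles over $S$ whose total spaces are locally compact and sober. A bundle has an open projection if and only if the total space of its dual is Hausdorff.
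\end{corollary}
\begin{proof}
A locale map $X \to S$ is exponentiable if and only if $X$ is locally compact. In one direction, compose it with the exponentiable map $S \to 1$. In the other, factor it as a closed embedding $X \to X \times S$ followed by a pullback of $X \to 1$. Locally compact locales are spatial, so these bundles and their fibre products agree with their topological counterparts. Since $S$ is Hausdorff, such a bundle is overt exactly when its projection is an open map of spaces, and is Hausdorff exactly when its total space is. Now apply Theorem~\ref{thm:duality} and Corollary~\ref{cor:dictionary} in $\Sh(S)$.
\end{proof}

Goehle's theorem is the case in which the bundle is second countable, open and Hausdorff. The remaining cases arise even for finite groups. For example, over $[0,1]$ consider the closed subbundle of the constant bundle $\Z/2$ which has fibre $\Z/2$ over $0$ and is trivial elsewhere. It is compact Hausdorff, but not open. Its dual is the interval with a doubled endpoint, which is \'etale, but not Hausdorff.

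\subsection{Applications}

By Corollary~\ref{cor:dictionary}, the compact Hausdorff abelian groups in $\Loc(\E)$ form a category dual to that of the abelian groups in $\E$. In particular, they form an abelian category with enough projectives. For $\E = \Sh(S)$, this identifies the opposite of the category of abelian sheaves on $S$ with the category of proper separated abelian group bundles over $S$.

We also obtain a pointfree form of the extension theorem for characters. In a topos, an individual character of a closed subgroup $H \subseteq G$ cannot be expected to extend, since this involves a choice. However, Theorem~\ref{thm:open_proper} shows that restriction $\dual{G} \to \dual{H}$ is always an open surjection. Conversely, every open surjective homomorphism from $\dual{G}$ to a locally compact abelian group arises in this way from a unique closed subgroup of $G$.

\subsection{Further prospects}

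Although Theorem~\ref{thm:duality} holds in every Grothendieck topos, our proof is not constructive. It does not apply to general elementary toposes with a natural numbers object, where the statement still makes sense. The proof of Gelfand duality in \cite{BM} similarly relied on a classical cover of the topos, and a constructive argument was given in \cite{CS}. It would be interesting to know whether the explicit estimate in Lemma~\ref{lem:bogolyubov} can lead to a constructive proof here too.

Finally, nothing in Lemma~\ref{lem:collapse} or in Propositions~\ref{prop:tests} and~\ref{prop:lc_test} is specific to groups. They reduce questions about locally compact locales in a topos to questions about sequences of classical objects. The Peter--Weyl theorem for compact groups that are not overt would be a natural next problem to approach in this way.

\end{document}
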